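\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{sublem}[thm]{Sub-lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\uHom}{\underline{Hom}}
\newcommand{\pf}{\textit{Proof:} }
\newcommand{\eop}{\hfill $\Box$ \medskip}

\begin{document}

\title{\textbf{Strict models for the mapping spaces between dg-categories}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
To\"en identified the mapping space $Map(C,D)$ between two dg-categories with the nerve of the category of right quasi-representable bi-modules and quasi-isomorphisms. We show that either of the two prefixes ``quasi'' can be removed. First, if $C$ is cofibrant and one can add cones of identities to the objects of $D$, then $Map(C,D)$ is the nerve of the ordinary category of strict dg-functors and strictly natural equivalences. This is the limiting case of a connectivity estimate which is optimal in every degree. As a consequence, the derived internal Hom from a cofibrant dg-category to a strongly pretriangulated one is a quotient of the naive internal Hom. Second, for all $C$ and $D$, the space $Map(C,D)$ is a plus construction of an explicit groupoid of bi-modules and isomorphisms. We give applications to Hochschild cohomology, to bounded complexes of projective modules, and to finite dimensional algebras.
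\end{abstract}

\tableofcontents

\section{Introduction}

Let $C$ and $D$ be two linear categories over a commutative ring $k$. By the Yoneda lemma, a linear functor $C\to D$ amounts to a bi-module $F$ for which every $F(x,-)$ is representable. When linear categories are considered up to equivalence, the space of maps from $C$ to $D$ is the nerve of the groupoid formed by these bi-modules and their isomorphisms.

The counterpart of this fact for dg-categories up to quasi-equivalence is the main theorem of \cite{to}. Call a $C\otimes D^{op}$-module $F$ \emph{right quasi-representable} if every $F(x,-)$ is quasi-isomorphic to a module $h_y=D(-,y)$. Let $\F(C,D)$ be the category of these bi-modules and their quasi-isomorphisms. For $C$ cofibrant, To\"en constructs a weak equivalence
\begin{equation}\label{toen}
Map(C,D)\simeq N\F(C,D).
\end{equation}
The linear statement has been weakened twice here. The modules $F(x,-)$ are no longer objects of $D$ and can be arbitrarily large, and the morphisms are no longer invertible. In this paper we determine how much of each weakening is needed.

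\begin{center}\textit{Expansions}\end{center}

The obvious candidate for $Map(C,D)$ is the nerve of the following ordinary category $\W(C,D)$. Its objects are the dg-functors $C\to D$. Its morphisms are the closed, degree zero, strictly natural transformations whose components are invertible in $[D]=H^0(D)$. Up to equivalence, it is the full sub-category of $\F(C,D)$ where all the $F(x,-)$ are representable.

This candidate can only be correct if the objects of $D$ leave some room for homotopies. Write $c(M)$ for the cone of the identity of a module $M$. For $0\le n\le\infty$, we say that $D$ is \emph{$n$-expandable} if the module
$$h_x\oplus c(h_y)[i]$$
is representable for all $x\in D$, all $0\le i<n$, and all $y$ in some set of objects meeting every isomorphism class of $[D]$. Every dg-category is $0$-expandable, and one having shifts and cones is $\infty$-expandable. Any $D$ is quasi-equivalent to an $n$-expandable dg-category $D^{(n)}$, obtained by adding finitely many summands $c(h_y)[i]$, $0\le i<n$, to its objects.

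\begin{center}\textit{Statement of the results}\end{center}

\begin{thm}\label{i1}{(See Thm. \ref{t1} and Prop. \ref{sharp})}
Let $C$ be a cofibrant dg-category and $D$ an $n$-expandable one. The natural map
$$N\W(C,D)\longrightarrow Map(C,D)$$
is $n$-connected. In particular it is a weak equivalence when $n=\infty$. For every finite $n$ there are examples in which it is not $(n+1)$-connected.
\end{thm}

To\"en's theorem \cite[Thm. 4.2]{to} is the case of one particular $\infty$-expandable model of the target, the dg-category of all cofibrant quasi-representable modules. Our proof takes that case as its input and passes to all the others. The gain is that no infinite construction remains on the side of the target. For any $C$ and $D$, with $Q(C)$ a cofibrant model of $C$, one gets
$$Map(C,D)\simeq N\W(Q(C),D^{(\infty)}).$$

The same method applies to the internal Hom's $\mathbb{R}\uHom$ of $Ho(dg\text{-}Cat)$. Let $Fun(C,D)$ be the usual dg-category of dg-functors, and $D_0\subset D$ the full sub-dg-category of contractible objects.

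\begin{thm}\label{i2}{(See Thm. \ref{t2})}
If $C$ is cofibrant and $D$ is strongly pretriangulated, then
$$\mathbb{R}\uHom(C,D)\simeq Fun(C,D)/Fun(C,D_0).$$
\end{thm}

Our last theorem concerns the morphisms of $\F(C,D)$. The nerve of a groupoid has no higher homotopy groups, so isomorphisms alone cannot give a weak equivalence. The most one can ask for is an \emph{acyclic} map, that is, one whose homotopy fibers have the integral homology of a point. In \S 5 we define an explicit contractible bi-module $P$, a sum of $\lambda$ cones of identities for a large enough cardinal $\lambda$. Let $\G(C,D)$ be the groupoid of cofibrant right quasi-representable bi-modules $F$ of cardinality at most $\lambda$ such that $F\cong F\oplus P$, with all isomorphisms between them.

\begin{thm}\label{i3}{(See Thm. \ref{t3})}
For $C$ cofibrant and any $D$, the map
$$N\G(C,D)\longrightarrow Map(C,D)$$
is acyclic. Thus $Map(C,D)\simeq\coprod_F BAut(F)^+$. Here $F$ runs over the isomorphism classes of $\G(C,D)$, $Aut(F)$ is the discrete group of bi-module automorphisms, and the plus construction is relative to the automorphisms homotopic to the identity.
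\end{thm}

\begin{center}\textit{Three applications}\end{center}

The first application expresses negative Hochschild cohomology in terms of a discrete group, in the way that higher $K$-theory is expressed in terms of $GL$. For instance, $\mathbb{HH}^{-1}(C)$ is the Schur multiplier of a perfect group of bi-module automorphisms (Cor. \ref{hh}).

The second describes the bi-modules over a cofibrant dg-algebra and a ring $R$ which are perfect over $R$, together with their derived morphisms, using only bounded complexes of finitely generated projective $R$-modules (Cor. \ref{perf}).

The third concerns the cofibrancy of the source in Theorem \ref{i1}. We do not have an intrinsic description of all the sources for which strict dg-functors compute the mapping spaces, but we settle the case of finite dimensional algebras over an algebraically closed field. Such an algebra has this property, for all strongly pretriangulated targets with idempotent complete homotopy category, exactly when its global dimension is finite (Thm. \ref{fd}).

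\begin{center}\textit{Related works}\end{center}

Several other descriptions of mapping spaces and internal Hom's have appeared since \cite{to}. Canonaco and Stellari \cite{cs} work with h-projective bi-modules. The papers \cite{fa,cos,tan} use $A_\infty$-functors, following Kontsevich, and \cite{hol,hl} use Maurer--Cartan elements. The theory of enriched $\infty$-categories \cite{hau,hin} covers other bases of enrichment. These descriptions either enlarge the target by infinite modules or replace natural transformations by homotopy coherent ones. Theorem \ref{i1} does neither.

The closest result is due to Tabuada \cite[Thm. 7.1]{ta3} and builds on Drinfeld's quotient \cite{dr}. Over a field, he obtains the formula of Theorem \ref{i2} after replacing a Morita fibrant target $D$ by a dg-category $D_\lambda$ which contains infinite sums of contractible modules. Theorem \ref{i2} shows that this replacement is unnecessary, over any ring. The idea of turning a homotopy between dg-functors into strict transformations by means of cones appears in Keller \cite{ke}. Our use of diagrams over finite posets follows Waldhausen's proof of his approximation theorem \cite[\S 1.6]{wa}, and the word \emph{expansion} is borrowed from J.~H.~C.~Whitehead.

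By Kan and Thurston \cite{kt}, every connected space is a plus construction of some group. The content of Theorem \ref{i3} is that the full automorphism group of $F$ will do, which makes it analogous to the Mather--Thurston theorem. Its proof uses Mather's infinite repetition argument \cite{ma} and a general position argument in the spirit of de la Harpe and McDuff \cite{hm}. A comparison between the nerve of a category and the automorphisms of one large object occurs in \cite{ccy}, at the level of fundamental groups.

\bigskip

\textbf{Conventions:} We work over a commutative ring $k$, with cohomological gradings, and with universes as in \cite{to}. The model structure on $dg\text{-}Cat$ is that of \cite{ta1}. A dg-functor which is bijective on objects and a surjective quasi-isomorphism on complexes of morphisms is a trivial fibration. For a dg-algebra $A$, $BA$ is the corresponding dg-category with one object, and $\mathbf{1}=Bk$.

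A map of spaces is \emph{$n$-connected} if it is onto on $\pi_0$ and, for all base points, bijective on $\pi_i$ for $i<n$ and onto on $\pi_n$.

The equivalence (\ref{toen}) is \cite[Thm. 4.2]{to}, together with the remark following its proof. It holds for $C$ cofibrant, and for all $C$ when $k$ is a field (use \cite[Cor. 3.4]{to}). It sends a dg-functor $f$ to the bi-module $\phi(f)$ with $\phi(f)(x,-)=h_{f(x)}$. At a bi-module $F$ one has (see \cite[Cor. 4.12]{to})
\begin{equation}\label{pi}
\pi_1\simeq Ext^0(F,F)^*,\qquad \pi_i\simeq Ext^{1-i}(F,F)\quad (i>1).
\end{equation}

\section{Discs and expansions}

Let $D$ be a dg-category. We give $D^{op}\text{-}Mod$ its projective model structure. The equivalences are the quasi-isomorphisms, the fibrations are the epimorphisms, and the cofibrations are the monomorphisms with cofibrant cokernel. The trivial cofibrations are the monomorphisms whose cokernel is a projective object of the abelian category $D^{op}\text{-}Mod$. In particular, they are split.

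The cone $c(M)$ of the identity of $M$ is contractible. It fits in a natural exact sequence
$$0\longrightarrow M\longrightarrow c(M)\longrightarrow M[1]\longrightarrow 0,$$
which is naturally split as a sequence of graded modules. A morphism $M\to M'$ extends to $c(M)$ exactly when it is null-homotopic.

We call the modules $c(h_y)[i]$ \emph{discs}. Morphisms $c(h_y)[i]\to M$ correspond to elements of $M(y)^{-i-1}$, so the discs are finitely generated projective generators of $D^{op}\text{-}Mod$.

A \emph{finite cell module} is a module with a finite filtration whose successive quotients, its \emph{cells}, have the form $h_y[i]$. We call $i$ the \emph{dimension} of the cell. Such a module $M$ is cofibrant. The functor $c$ is exact and discs are projective, so
\begin{equation}\label{cone}
c(M)\cong\bigoplus_{\text{cells } h_y[i] \text{ of } M} c(h_y)[i].
\end{equation}

\begin{df}\label{dexp}
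Let $0\le n\le\infty$. A dg-category $D$ is \emph{$n$-expandable} if there is a set $S$ of objects, meeting every isomorphism class of $[D]$, such that $h_x\oplus c(h_y)[i]$ is representable for all $x\in D$, $y\in S$ and $0\le i<n$.
\end{df}

Representable always means isomorphic to some $h_z$ in $D^{op}\text{-}Mod$. There are three basic examples.

\begin{enumerate}
\item For any $D$, let $D^{(n)}$ be the dg-category of the modules
$$h_x\oplus c(h_{y_1})[i_1]\oplus\dots\oplus c(h_{y_r})[i_r],\qquad r\ge0,\quad 0\le i_j<n.$$
The Yoneda embedding $D\to D^{(n)}$ is a quasi-equivalence, and $D^{(n)}$ is $n$-expandable with $S$ the image of $D$.

\item A dg-category is \emph{strongly pretriangulated} if its representable modules include $0$ and are closed under shifts and cones. It is then $\infty$-expandable.

\item The dg-category $\widetilde D$ of all cofibrant quasi-representable $D^{op}$-modules is $\infty$-expandable. The category $\W(C,\widetilde D)$ is the one denoted by $\mathcal{M}(C,D)$ in \cite[Thm. 4.2]{to}.
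\end{enumerate}

Let now $I$ be a finite poset. The \emph{height} $|a|$ of $a\in I$ is the largest $m$ for which there is a chain $a_0<\dots<a_m=a$. Diagrams $I\to D^{op}\text{-}Mod$ are themselves modules over a dg-category, so they have a projective model structure and complexes of morphisms $\uHom$. A diagram $Y$ is cofibrant exactly when all its latching maps
$$L_aY:=\mathrm{colim}_{b<a}Y_b\longrightarrow Y_a$$
are cofibrations \cite[Thm. 5.1.3]{ho}. In that case its transition maps are cofibrations, and $\uHom(Y,-)$ preserves equivalences.

\begin{prop}\label{res}
Let $S$ be a set of objects meeting every isomorphism class of $[D]$, and let $X$ be an $I$-diagram of quasi-representable $D^{op}$-modules. There is an equivalence $u:Y\to X$, with $Y$ cofibrant, such that each $Y_a$ is the direct sum of one module $h_y$ with $y\in S$ and of finitely many discs $c(h_z)[i]$ with $z\in S$ and $0\le i<|a|$.
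\end{prop}

\pf We construct $Y_a$ and $u_a$ by induction on $|a|$. We also require that $L_aY\to Y_a$ be injective, and that its cokernel be a finite cell module with cells $h_z[i]$, where $z\in S$ and $0\le i\le|a|$. This will make $Y$ cofibrant.

Suppose this is done for all $b<a$, and put $L=L_aY$. Adding the elements $b<a$ one at a time, in order of increasing height, filters $L$ with quotients $Y_b/L_bY$. So $L$ is a finite cell module with cells $h_z[i]$, where $z\in S$ and $0\le i<|a|$. The maps $u_b$ define a morphism $v:L\to X_a$.

Choose $y\in S$ and an equivalence $e:h_y\to X_a$. As $L$ is cofibrant, there is $\ell:L\to h_y$ such that $v-e\ell$ is null-homotopic. Extend $v-e\ell$ to $s:c(L)\to X_a$, and set
$$Y_a:=h_y\oplus c(L),\qquad u_a:=(e,s).$$
The latching map $L\to Y_a$ is given by $\ell$ and the inclusion in $c(L)$. Its composite with $u_a$ is $v$. It is injective, and its cokernel is an extension of $L[1]$ by $h_y$. Finally $u_a$ is an equivalence, and $Y_a$ has the required form by (\ref{cone}). \eop

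\section{Mapping spaces and dg-functors}

Call a bi-module $F$ \emph{right representable} if every $F(x,-)$ is representable. Let $\R(C,D)\subset\F(C,D)$ be the full sub-category of these bi-modules. By the enriched Yoneda lemma, $\phi$ is an equivalence of categories from $\W(C,D)$ to $\R(C,D)$.

\begin{thm}\label{t1}
Let $0\le n\le\infty$, let $C$ be cofibrant and let $D$ be $n$-expandable. Then
$$\phi:N\W(C,D)\longrightarrow N\F(C,D)\simeq Map(C,D)$$
is $n$-connected.
\end{thm}

\pf Fix $S$ as in Definition \ref{dexp}. The resolutions of Proposition \ref{res} depend on many choices and are not functorial. The main point is that a cofibrant dg-category can nevertheless be made to act on them.

\begin{lem}\label{key}
Let $I$ be a finite poset and $X$ an $I$-diagram of right quasi-representable $C\otimes D^{op}$-modules. There are equivalences of $I$-diagrams of bi-modules
$$Y\longrightarrow Z\longleftarrow X$$
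such that, for all $a\in I$ and $x\in C$, the module $Y_a(x,-)$ has the form given in Proposition \ref{res}, and
$$Z_a(x,-)\cong X_a(x,-)\oplus c(Y_a(x,-)).$$
\end{lem}

\textit{Proof of lemma \ref{key}:} We view $X$ as a dg-functor $x\mapsto X^x$ from $C$ to the dg-category of $I$-diagrams of $D^{op}$-modules. For each $x$, choose $u^x:Y^x\to X^x$ as in Proposition \ref{res}, and put $Z^x=X^x\oplus c(Y^x)$. Let $i:X^x\to Z^x$ be the first inclusion, and let $j:Y^x\to Z^x$ be given by $u^x$ and the inclusion in $c(Y^x)$. Both are equivalences. The morphism $(j,i):Y^x\oplus X^x\to Z^x$ is a split monomorphism of diagrams of graded modules.

Define a dg-category $T$ with the same objects as $C$. The complex $T(x,x')$ consists of the triples
$$(f,g,h)\in C(x,x')\oplus\uHom(Y^x,Y^{x'})\oplus\uHom(Z^x,Z^{x'})$$
such that
$$hj=jg,\qquad hi=iX(f).$$
Composition is componentwise. We claim that the projection $T\to C$ is a trivial fibration.

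The map $T(x,x')\to C(x,x')$ is onto: given $f$, take $g=0$ and obtain $h$ from the graded splitting of $(j,i)$. If $f=0$, then $h$ factors through $Z^x/X^x=c(Y^x)$. So the kernel is the fiber product of
$$\uHom(c(Y^x),Z^{x'})\longrightarrow\uHom(Y^x,Z^{x'})\longleftarrow\uHom(Y^x,Y^{x'}).$$
The left arrow is onto. The right arrow is a quasi-isomorphism, because $Y^x$ is cofibrant and $j$ is an equivalence. Hence the fiber product is quasi-isomorphic to $\uHom(c(Y^x),Z^{x'})$, which is acyclic. This proves the claim.

Since $C$ is cofibrant, $T\to C$ has a section. A section makes $x\mapsto Y^x$ and $x\mapsto Z^x$ into dg-functors, for which $j$ and $i$ are strictly natural. These are the required diagrams of bi-modules. \eop

We return to the theorem, and write $\F$ and $\R$ for $\F(C,D)$ and $\R(C,D)$. We must show that, for every integer $0\le m\le n$, any map
$$(|\Delta^m|,|\partial\Delta^m|)\longrightarrow(|N\F|,|N\R|)$$
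is homotopic, as a map of pairs, to a map with values in $|N\R|$.

Using Kan's functor $Ex^\infty$, we may assume that the map comes from a simplicial map $(sd^r\Delta^m,sd^r\partial\Delta^m)\to(N\F,N\R)$ with $r\ge1$. Now $sd^r\Delta^m$ is the nerve of the poset $I$ of faces of a triangulation of $\Delta^m$, and $sd^r\partial\Delta^m$ is the nerve of the sub-poset $J$ of boundary faces. So we are given a functor $X:I\to\F$ with $X(J)\subset\R$. The height of a face is its dimension. It is at most $m$ on $I$ and at most $m-1$ on $J$.

Take $Y\to Z\leftarrow X$ as in Lemma \ref{key}. The transition maps of $Y$ and $Z$ are equivalences, so $Y$ and $Z$ are functors $I\to\F$.

For $a\in I$, the module $Y_a(x,-)$ is obtained from some $h_y$ by adding finitely many discs $c(h_z)[i]$ with $z\in S$ and $0\le i<m\le n$. It is therefore representable, and $Y(I)\subset\R$.

For $a\in J$, the module $X_a(x,-)$ is representable, and $Y_a(x,-)$ has cells $h_z[i]$ with $z\in S$ and $0\le i\le m-1<n$. By (\ref{cone}), the module $Z_a(x,-)$ is representable. So $Z(J)\subset\R$.

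The two natural transformations thus give a homotopy of pairs from $X$ to $Y$, and $Y$ takes its values in $\R$. \eop

\begin{cor}\label{c1}
Let $C$ and $D$ be any two dg-categories, and $Q(C)$ a cofibrant model of $C$. There is an $n$-connected map $N\W(Q(C),D^{(n)})\to Map(C,D)$. In particular, (\ref{toen}) remains true if one keeps only the $Q(C)\otimes D^{op}$-modules $F$ for which each $F(x,-)$ is the sum of a representable module and finitely many discs.
\end{cor}

\pf Apply the theorem to $D^{(n)}$. For the last assertion, apply it to the dg-category of all modules of the stated form, which is $\infty$-expandable and quasi-equivalent to $D$. \eop

\begin{rmk}
\emph{The number of discs is also controlled. If $a$ is a face of dimension $m$ in a simplicial complex, the induction of Proposition \ref{res} gives $Y_a$ one disc for each non-empty chain of proper faces of $a$. So any map from a finite complex of dimension $m$ to $Map(C,D)$ is represented by bi-modules in which the number of discs in each $F(x,-)$ is bounded in terms of $m$ alone.}
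\end{rmk}

The connectivity in Theorem \ref{t1} cannot be improved.

\begin{prop}\label{sharp}
Let $k$ be a field and $n$ a non-negative integer. Let $A=k\langle t\rangle$ be free on a cycle $t$ of degree $n+1$, and put $C=BA$ and $D=\mathbf{1}^{(n)}$. Then $C$ is cofibrant, $D$ is $n$-expandable, and $N\W(C,D)\to Map(C,D)$ is not onto on $\pi_{n+1}$.
\end{prop}

\pf We identify $Map(C,D)$ with $N\F(C,\mathbf{1})$, and take the trivial $A$-module $k$ as base point. The objects of $D$ are complexes concentrated in degrees $[-n,0]$, so $t$ can only act on them by zero. Our map therefore factors through $N\F(\mathbf{1},\mathbf{1})\simeq K(k^*,1)$, by restriction along the augmentation $A\to k$.

The module $k$ has a cofibrant resolution $Ae_0\oplus Ae_1$, with $e_0$ of degree $0$, $e_1$ of degree $n$, and $de_1=te_0$. It follows that $Ext^*_A(k,k)=k[\eta]/(\eta^2)$, where $\eta$ has degree $-n$ and is given by $e_1\mapsto e_0$, $e_0\mapsto0$. We now use (\ref{pi}). If $n>0$, then $\pi_{n+1}=k$ while $\pi_{n+1}K(k^*,1)=0$. If $n=0$, the element $1+\eta$ of $\pi_1$ does not come from $k^*$. \eop

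\section{Internal Hom's}

Lemma \ref{key} does not require the arrows of $X$ to be equivalences. We can therefore use it to treat non-invertible transformations as well.

\begin{prop}
Let $C$ be cofibrant and $D$ be $\infty$-expandable. The functor $\phi$, from $Z^0Fun(C,D)$ to the category of right quasi-representable bi-modules and all their morphisms, induces an equivalence between the Dwyer--Kan localizations along $\W(C,D)$ and $\F(C,D)$.
\end{prop}

\pf By \cite{bk} it is enough to show that, for every $p\ge0$, $\phi$ induces a weak equivalence between the nerves of the categories of $[p]$-diagrams and objectwise equivalences. This follows from the last part of the proof of Theorem \ref{t1}, with Lemma \ref{key} applied to the poset $I\times[p]$. Heights play no role, since $n=\infty$. \eop

When $D$ has shifts and cones, we can also recover the dg-structure. We use two known facts. First, for $C$ cofibrant, $\mathbb{R}\uHom(C,D)$ is the dg-category of cofibrant right quasi-representable bi-modules \cite[Thm. 6.1]{to}. Second, let $T_0\subset T$ be a full inclusion of pretriangulated dg-categories. Then the dg-quotient $T/T_0$ is pretriangulated, $[T/T_0]$ is the Verdier quotient $[T]/[T_0]$, and any morphism of $Ho(dg\text{-}Cat)$ out of $T$ which sends $T_0$ to contractible objects factors through $T/T_0$ \cite{ke,dr,ta4}.

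\begin{thm}\label{t2}
Let $C$ be cofibrant and $D$ be strongly pretriangulated. There is an isomorphism in $Ho(dg\text{-}Cat)$
$$Fun(C,D)/Fun(C,D_0)\simeq\mathbb{R}\uHom(C,D).$$
\end{thm}

\pf Put $T=Fun(C,D)$ and $T_0=Fun(C,D_0)$. Both are strongly pretriangulated, with shifts and cones computed objectwise. The exact functor induced by $\phi$ on $[T]$ has kernel $[T_0]$. So it induces an exact functor
$$\bar\phi:[T]/[T_0]\longrightarrow Ho((C\otimes D^{op})\text{-}Mod)^{rqr}$$
to the right quasi-representable objects, which kills no non-zero object. It is essentially surjective by Theorem \ref{t1}.

To see that $\bar\phi$ is full, represent a morphism $\phi(f)\to\phi(g)$ of the homotopy category by a diagram
$$\phi(f)=X_1\longleftarrow X_0\longrightarrow X_2=\phi(g)$$
whose first arrow is an equivalence, and apply Lemma \ref{key} to this diagram. The bi-modules $Y_0,Y_1,Y_2,Z_1,Z_2$ are right representable. The given morphism is also represented by
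$$X_1\to Z_1\leftarrow Y_1\leftarrow Y_0\to Y_2\to Z_2\leftarrow X_2.$$
This zig-zag comes from $Z^0T$, and its backward arrows have their cones in $T_0$. So it defines a morphism of $[T]/[T_0]$.

Faithfulness follows formally. Suppose $\bar\phi(\alpha)=0$ for some $\alpha:f\to g$, and let $\beta:e\to f$ be the fiber of $\alpha$. Then $\bar\phi(\beta)$ has a section, which by fullness has the form $\bar\phi(\gamma)$. The cone of $\beta\gamma$ is killed by $\bar\phi$, so $\beta\gamma$ is invertible. As $\alpha\beta=0$, we get $\alpha=0$.

It remains to lift $\bar\phi$ to the dg-level. Let $B$ be a cofibrant replacement of the diagonal $C\otimes C^{op}$-module. For $f\in T$, the functor $-\otimes_C\phi(f)$ preserves colimits and generating cofibrations, so $B\otimes_C\phi(f)$ is cofibrant. Each $B(x,-)\to h_x$ is an equivalence between cofibrant $C^{op}$-modules \cite[Prop. 2.3 and 3.3]{to}, hence a homotopy equivalence. Therefore $B\otimes_C\phi(f)\to\phi(f)$ is an equivalence.

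Thus $f\mapsto B\otimes_C\phi(f)$ is a dg-functor $T\to\mathbb{R}\uHom(C,D)$ which sends $T_0$ to contractible objects. The resulting morphism out of $T/T_0$ induces $\bar\phi$ on homotopy categories. Both sides are pretriangulated, so it is a quasi-equivalence. \eop

\section{Mapping spaces and isomorphisms of bi-modules}

In this section $C$ is cofibrant and $D$ is arbitrary. Modules and discs are taken over $C\otimes D^{op}$. The \emph{cardinality} of a module is that of its set of homogeneous elements. Choose an infinite cardinal $\kappa$ bounding the cardinalities of $k$ and of the sets of objects and morphisms of $C$ and $D$. There are then at most $\kappa$ discs, each of cardinality at most $\kappa$. Fix any cardinal $\lambda>\kappa$, and put
$$P:=\bigoplus_{\text{discs } Q}Q^{(\lambda)}.$$
A projective module $R$ of cardinality at most $\lambda$ is a direct summand of $P$. Since $P\cong P^{(\mathbb{N})}$, the Eilenberg swindle gives
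\begin{equation}\label{sw}
R\oplus P\cong P.
\end{equation}

\begin{df}
The groupoid $\G(C,D)$ has as objects the cofibrant right quasi-representable modules $F$ of cardinality at most $\lambda$ such that $F\cong F\oplus P$. Its morphisms are all the isomorphisms of modules.
\end{df}

For such an $F$, let $Aut_0(F)\subset Aut(F)$ be the subgroup of automorphisms homotopic to the identity.

A map of connected spaces is acyclic exactly when it induces isomorphisms on homology for every local system on its target. The kernel on $\pi_1$ is then perfect, and the map is the plus construction relative to this kernel \cite{hh}.

\begin{thm}\label{t3}
The inclusion $N\G(C,D)\to N\F(C,D)\simeq Map(C,D)$ is acyclic. It is thus bijective on $\pi_0$, and the component of $Map(C,D)$ containing $F\in\G(C,D)$ is the plus construction of $BAut(F)$ relative to $Aut_0(F)$.
\end{thm}

\pf Fix a connected component $\F'$ of $\F(C,D)$. Let $\mathcal{C}\subset\F'$ be the category of cofibrant objects of cardinality at most $\kappa$, with trivial cofibrations as morphisms. We will compare both sides with $N\mathcal{C}$.

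\begin{lem}\label{small}
The map $N\mathcal{C}\to N\F'$ is a weak equivalence.
\end{lem}

\textit{Proof of lemma \ref{small}:} By Quillen's theorem A \cite{qu}, it is enough to show that $\mathcal{C}/Z$ is weakly contractible for each $Z\in\F'$.

The cohomology of $Z$ has cardinality at most $\kappa$. So any morphism $U\to Z$, with $U$ of cardinality at most $\kappa$, factors as a cofibration followed by an equivalence, through a module of cardinality at most $\kappa$. Indeed, one attaches cells to make it onto in cohomology, and then kills the kernel in countably many steps. In particular $\mathcal{C}/Z$ has an object $Y_0$.

By simplicial approximation, it remains to show that any functor $Y$ from a finite poset $I$ to $\mathcal{C}/Z$ is null-homotopic. Regard $Y_0$ and $Z$ as constant diagrams. Applying the above factorization to the relative latching objects, by induction on the height, we factor $Y\oplus Y_0\to Z$ as a cofibration of diagrams $Y\oplus Y_0\to Y'$ followed by an equivalence. Each $Y'_a$ has cardinality at most $\kappa$.

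The transition maps of $Y\oplus Y_0$ are cofibrations, and so are those of the cofibrant diagram $Y'/(Y\oplus Y_0)$. By the snake lemma the same holds for $Y'$. All the maps involved are equivalences, since they commute with equivalences to $Z$. So $Y\to Y'\leftarrow Y_0$ are natural transformations of functors $I\to\mathcal{C}/Z$. \eop

We can already deal with $\pi_0$. If $Y\in\mathcal{C}$, then $Y\oplus P$ is an object of $\G(C,D)$ lying in $\F'$. Let $X,X'\in\F'$ be cofibrant of cardinality at most $\lambda$, and choose an equivalence $X\to X'$. Its mapping cylinder $X'\oplus c(X)$ receives trivial cofibrations from both $X$ and $X'$. By (\ref{sw}), $X\oplus P\cong X'\oplus P$. Hence $\F'$ contains exactly one isomorphism class of objects of $\G(C,D)$. We fix a representative $F$, and note that $F\cong Y\oplus P$ for every $Y\in\mathcal{C}$.

The following standard construction will be used twice. Let $G$ be a group and $E$ a presheaf of $G$-sets on a category $\mathcal{J}$. Assume that
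\begin{itemize}
\item[(a)] each $E(j)$ is a single orbit;
\item[(b)] the category of elements of $E$ is weakly contractible.
\end{itemize}
Let $\mathcal{T}$ be the category of pairs $(j,e)$ with $e\in E(j)$. A morphism $(j,e)\to(j',e')$ is a pair $(u:j\to j',\,g\in G)$ such that $ge=u^*e'$.

The projection $q:\mathcal{T}\to BG$ is cofibered, and its fiber is the category of elements of $E$. It is thus a weak equivalence. The projection $p:\mathcal{T}\to\mathcal{J}$ is fibered. Its fiber $\mathcal{T}_j$ is the action groupoid of $G$ on $E(j)$, which is equivalent to the stabilizer of any element. By \cite{th}, for each local system $\mathcal{L}$ on $\mathcal{J}$ there is a spectral sequence
\begin{equation}\label{ss}
E^2_{r,s}=H_r\big(\mathcal{J}^{op};\,j\mapsto H_s(\mathcal{T}_j;\mathcal{L}_j)\big)\Longrightarrow H_{r+s}(\mathcal{T};p^*\mathcal{L}).
\end{equation}

\begin{lem}\label{acy}
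For any module $Y$, the group $G_Y$ of automorphisms of $Y\oplus P$ which are the identity on $Y$ has the integral homology of a point.
\end{lem}

\textit{Proof of lemma \ref{acy}:} Put $M=Y\oplus P$. Let $\mathcal{I}$ be the set of idempotent endomorphisms $e$ of $M$ such that
$$e(Y)=0,\qquad \mathrm{im}(e)\cong P,\qquad \ker(e)/Y\cong P.$$
We order idempotents by $e\le e'$ if $ee'=e'e=e$. The poset $\mathcal{I}$ is non-empty, since $P\cong P\oplus P$.

\begin{sublem}\label{idem}
The poset $\mathcal{I}$ is weakly contractible.
\end{sublem}

\textit{Proof of sub-lemma \ref{idem}:} Let $e_1,\dots,e_m\in\mathcal{I}$. We first construct pairwise orthogonal idempotents $f_i\le e_i$ with images isomorphic to $P$.

Write $e_i=s_it_i$, with $s_i:P\to M$, $t_i:M\to P$ and $t_is_i=1$. Write $P=\bigoplus_\gamma Q_\gamma$ as a sum of discs, and let $s_{i,\gamma}$ and $t_{i,\gamma}$ be the components of $s_i$ and $t_i$. Choose a sequence $(i(\alpha),Q(\alpha))_{\alpha<\lambda}$ in which every pair made of an integer $1\le i\le m$ and a disc occurs $\lambda$ times. By induction on $\alpha$ we will choose distinct indices $\gamma(\alpha)$, and morphisms
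$$u_\alpha:Q(\alpha)\to\mathrm{im}(e_{i(\alpha)}),\qquad v_\alpha=t_{i(\alpha),\gamma(\alpha)}:M\to Q(\alpha),$$
such that $v_\alpha u_\alpha=1$, and $v_\alpha u_\beta=0$ whenever $\alpha\ne\beta$.

Suppose the choices are made for $\beta<\alpha$, and put $i=i(\alpha)$. Each $t_iu_\beta$ has only finitely many non-zero components. So there remain $\lambda$ indices $\gamma$ with $Q_\gamma=Q(\alpha)$ which differ from all the $\gamma(\beta)$ and satisfy $t_{i,\gamma}u_\beta=0$ for all $\beta<\alpha$. Next, any element of $M$ is killed by all but finitely many $v_\beta$. So the $v_\beta$ define a morphism
$$w:M\longrightarrow\bigoplus_{\beta<\alpha}Q(\beta).$$
Its target has cardinality less than $\lambda$, and so receives fewer than $\lambda$ morphisms from the disc $Q(\alpha)$. Hence two of the remaining indices $\gamma\ne\gamma'$ satisfy $ws_{i,\gamma}=ws_{i,\gamma'}$. We take $\gamma(\alpha)=\gamma$ and $u_\alpha=s_{i,\gamma}-s_{i,\gamma'}$. This completes the induction.

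The sums $f_i=\sum_{i(\alpha)=i}u_\alpha v_\alpha$ are finite on each element of $M$, and they are the desired idempotents.

Now write $f_i=f_i'+f_i''$ as a sum of two orthogonal idempotents with images isomorphic to $P$. Let $e$ be the sum of a non-empty set of the $f'_i$. Then $e(Y)=0$ and $\mathrm{im}(e)\cong P$. The module $\ker(e)/Y$ is a direct summand of $M/Y\cong P$, and it has $\mathrm{im}(f_1'')\cong P$ as a direct summand. By (\ref{sw}) it is isomorphic to $P$, so $e\in\mathcal{I}$.

The formula $\rho(e_j)=\sum_{e_i\le e_j}f_i'$ therefore defines an order preserving map $\{e_1,\dots,e_m\}\to\mathcal{I}$, and
$$e_j\ \ge\ \rho(e_j)\ \le\ f'_1+\dots+f'_m.$$
So the inclusion of every finite sub-poset in $\mathcal{I}$ is null-homotopic. \eop

Let $\mathcal{J}$ be the category of modules isomorphic to $P$, in which a morphism $U\to U'$ is a pair $(s:U\to U',\,t:U'\to U)$ with $ts=1$. The natural morphisms $U\to U\oplus P\leftarrow P$ show that $\mathcal{J}$ is weakly contractible.

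Let $E(U)$ be the set of pairs $(s:U\to M,\,t:M\to U)$ with $ts=1$ and $st\in\mathcal{I}$. The group $G_Y$ acts on it by $g(s,t)=(gs,tg^{-1})$. For such a pair, $M=\ker(t)\oplus s(U)$, and $\ker(t)\cong Y\oplus P$ under $Y$ because $P$ is projective. So the action is transitive, and the stabilizer of $(s,t)$ is the group of automorphisms of $\ker(t)$ fixing $Y$. The category of elements of $E$ is equivalent to $\mathcal{I}$, by $(s,t)\mapsto st$. Thus (a) and (b) hold.

We prove that $H_n(G_Y)=0$ by induction on $n\ge1$, assuming that $H_s(G_Y)=0$ for $0<s<n$. All the stabilizers are isomorphic to $G_Y$. So in (\ref{ss}), with $\mathcal{L}=\mathbb{Z}$, the only term of total degree $n$ which can be non-zero is $E^2_{0,n}$. The stabilizers are conjugate to one another. It follows that the inclusion of any one of them in $G_Y$ is onto on $H_n$.

Identify $M$ under $Y$ with $Y\oplus P_0\oplus P_1\oplus\cdots$, where each $P_i$ is a copy of $P$. This is the sum of the modules $Y\oplus P_i$ amalgamated over $Y$, so we obtain a homomorphism $G_Y^{\mathbb{N}}\to G_Y$. Define two endomorphisms of $G_Y$ by
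$$\iota(g)=(g,1,1,\dots),\qquad \psi(g)=(1,g,g,\dots).$$
Then $\iota$ is the inclusion of a stabilizer. The images of $\iota$ and $\psi$ commute. Their product is $g\mapsto(g,g,g,\dots)$, which leaves no copy of $P$ fixed. To be able to compare it with $\psi$, we use instead an identification $M\cong Y\oplus\bigoplus_{i\in\mathbb{Z}}P_i$, and let $\iota$ and $\psi$ act as above for $i\ge0$ and trivially for $i<0$. The map $\iota$ is still the inclusion of a stabilizer, and now $\iota\cdot\psi$ is conjugate to $\psi$ by the shift of the indices.

By the induction hypothesis and the K\"unneth formula, $H_n(G_Y\times G_Y)=H_n(G_Y)\oplus H_n(G_Y)$. Hence on $H_n$ we have
$$\iota_*+\psi_*=(\iota\cdot\psi)_*=\psi_*.$$
So $\iota_*$ is both zero and onto, and $H_n(G_Y)=0$. \eop

We can now finish the proof of the theorem. Take $G=Aut(F)$ and $\mathcal{J}=\mathcal{C}$, and let $E(Y)$ be the set of trivial cofibrations $Y\to F$. It is non-empty, since $F\cong Y\oplus P$.

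Write $F=X\oplus P$ with $X\in\mathcal{C}$. Any $e\in E(Y)$ factors through $X\oplus P'$, where $P'$ is the sum of at most $\kappa$ of the discs of $P$. The sum $P''$ of the other discs is isomorphic to $P$, and
$$F/Y\cong\big((X\oplus P')/Y\big)\oplus P''.$$
As $F/Y$ is projective, so is $(X\oplus P')/Y$. Thus $Y\to X\oplus P'$ is a morphism of $\mathcal{C}$, and $F/Y\cong P$ by (\ref{sw}).

One can use the same $P'$ for any finite number of elements $e$. So the category of elements of $E$ is a directed preorder, which gives (b). Moreover $F\cong Y\oplus P$ under $Y$, for each $e\in E(Y)$. This gives (a), with stabilizers isomorphic to $G_Y$.

By Lemma \ref{acy} and (\ref{ss}), the map $p:N\mathcal{T}\to N\mathcal{C}$ is acyclic. The morphisms $e:Y\to F$ form a natural transformation between the two composites
$$\mathcal{T}\stackrel{p}{\longrightarrow}\mathcal{C}\longrightarrow\F',\qquad \mathcal{T}\stackrel{q}{\longrightarrow}BAut(F)\longrightarrow\F'.$$
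Since $q$ and $\mathcal{C}\to\F'$ are weak equivalences, $BAut(F)\to N\F'$ is acyclic. On fundamental groups it is the natural map $Aut(F)\to Ext^0(F,F)^*$. As $F$ is cofibrant, the kernel of this map is $Aut_0(F)$. \eop

\section{Applications}

\subsection{Hochschild cohomology and homology of groups}

Let $C$ be a cofibrant dg-category and $F\in\G(C,C)$ a model of the diagonal bi-module, so that $\mathbb{HH}^*(C)=Ext^*(F,F)$.

\begin{cor}\label{hh}
The group $K=Aut_0(F)$ is perfect, and
$$\mathbb{HH}^{-i}(C)\simeq\pi_{i+1}(BK^+)\qquad\forall\; i\ge1.$$
If $\widetilde K$ is the universal central extension of $K$, then
$$\mathbb{HH}^{-1}(C)\simeq H_2(K;\mathbb{Z}),\qquad \mathbb{HH}^{-2}(C)\simeq H_3(\widetilde K;\mathbb{Z}).$$
\end{cor}

\pf Pull back the acyclic map of Theorem \ref{t3} to the universal cover of the component of the identity in $Map(C,C)$. This identifies the cover with $BK^+$, and (\ref{pi}) gives the first formula. The others follow from the Hurewicz theorem, as $B\widetilde K^+$ is the $2$-connected cover of $BK^+$. \eop

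\subsection{Bounded complexes of projective modules}

\begin{cor}\label{perf}
Let $A$ be a cofibrant dg-algebra and $R$ a $k$-algebra. Let $\mathcal{K}$ be the category of dg $(A,R)$-bi-modules which are bounded complexes of finitely generated projective $R$-modules, with morphisms up to homotopy. The Verdier quotient of $\mathcal{K}$ by its acyclic objects is equivalent to the full sub-category of $D(A\otimes R^{op})$ formed by the objects which are perfect over $R$.
\end{cor}

\pf Let $D$ be the dg-category of bounded complexes of finitely generated projective right $R$-modules. It is strongly pretriangulated, and its acyclic objects are contractible. Restriction along $BR\to D$ identifies modules over $D$ with dg-modules over $R$, and the quasi-representable modules with the perfect complexes. Now apply Theorem \ref{t2} with $C=BA$. \eop

\subsection{Finite dimensional algebras}

The last result shows that the cofibrancy of $C$ cannot be omitted from Theorem \ref{t1}. It also gives a class of sources for which no resolution is needed.

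\begin{thm}\label{fd}
Let $k$ be an algebraically closed field and $A$ a finite dimensional $k$-algebra. Let $D$ range over the strongly pretriangulated dg-categories such that $[D]$ is idempotent complete. The following conditions are equivalent.
\begin{enumerate}
\item The algebra $A$ has finite global dimension.
\item For all $D$, the map $N\W(BA,D)\to Map(BA,D)$ is a weak equivalence.
\item For all $D$, this map is onto on $\pi_0$.
\end{enumerate}
\end{thm}

\pf Assume $(1)$. Let $\mathcal{P}$ be the smallest class of bi-modules which is closed under isomorphisms, shifts and cones, and which contains $Ae\otimes h_y$ for all idempotents $e\in A$ and all $y\in D$. Its objects are cofibrant. They are also right representable, because $Ae$ is finite dimensional.

The diagonal bi-module $A$ has a finite resolution by finite sums of bi-modules $Ae\otimes e'A$ \cite[1.5]{hap}. Tensoring it with a right quasi-representable $X$, we see that $X$ is equivalent to an iterated cone of bi-modules $Ae\otimes e'X$. Each $e'X$ is quasi-representable, as $[D]$ is idempotent complete. So $X$ receives an equivalence from an object of $\mathcal{P}$.

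We can therefore run the induction of Proposition \ref{res} in the category of bi-modules, with objects of $\mathcal{P}$ in place of the $h_y$. The latching objects stay in $\mathcal{P}$, since an extension of objects of $\mathcal{P}$ is a cone. For each functor $X$ from a finite poset to $\F(BA,D)$, this gives an equivalence $Y\to X$ where $Y$ has values in $\mathcal{P}$, hence in $\R(BA,D)$. Simplicial approximation gives $(2)$, as in the proof of Theorem \ref{t1}. Clearly $(2)$ implies $(3)$.

Assume $(3)$. Choose a cell dg-algebra $R$ with a quasi-isomorphism $R\to A$, and write $R$ as the filtered union of its finite cell sub-algebras $R_\alpha$. Apply to $BR_\alpha$ a functorial fibrant replacement for the Morita model structure \cite{ta2}, and then pass to twisted complexes. We get a filtered system of quasi-fully faithful dg-functors $BR_\alpha\to D_\alpha$, where $D_\alpha$ is strongly pretriangulated and $[D_\alpha]$ is idempotent complete. The colimit $BR\to D$ has the same properties. Let $x_\alpha\in D_\alpha$ and $x\in D$ be the images of the unique objects.

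By $(3)$, the morphism $BA\simeq BR\to D$ of $Ho(dg\text{-}Cat)$ is represented by a dg-functor. This dg-functor is a quasi-isomorphism $A\to D(y,y)$, for some object $y$ isomorphic to $x$ in $[D]$. As $A$ is finite dimensional, the dg-functor factors through some $D_\alpha$:
$$A\longrightarrow D_\alpha(y_\alpha,y_\alpha)\longrightarrow D(y,y).$$
After increasing $\alpha$, we may assume that $y_\alpha$ is isomorphic to $x_\alpha$ in $[D_\alpha]$. The middle dg-algebra is then quasi-isomorphic to $R_\alpha$. So $A$ is a homotopy retract of a finite cell dg-algebra. By \cite[Prop. 2.14]{tv}, such a dg-algebra is perfect as a bi-module over itself. This implies $(1)$. \eop

\begin{thebibliography}{99}

\bibitem{bk} C. Barwick, D. Kan, \textit{A characterization of simplicial localization functors and a discussion of DK equivalences}, Indag. Math. \textbf{23} (2012).

\bibitem{ccy} T. Campion, G. Cousins, J. Ye, \textit{Classifying spaces and the Lascar group}, arXiv:1808.04915.

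\bibitem{cos} A. Canonaco, M. Ornaghi, P. Stellari, \textit{Localizations of the category of $A_\infty$ categories and internal Homs}, Doc. Math. \textbf{24} (2019).

\bibitem{cs} A. Canonaco, P. Stellari, \textit{Internal Homs via extensions of dg functors}, Adv. Math. \textbf{277} (2015).

\bibitem{dr} V. Drinfeld, \textit{DG quotients of DG categories}, J. Algebra \textbf{272} (2004).

\bibitem{fa} G. Faonte, \textit{$A_\infty$-functors and homotopy theory of dg-categories}, arXiv:1412.1255.

\bibitem{hap} D. Happel, \textit{Hochschild cohomology of finite-dimensional algebras}, Lecture Notes in Math. \textbf{1404}, Springer, 1989.

\bibitem{hm} P. de la Harpe, D. McDuff, \textit{Acyclic groups of automorphisms}, Comment. Math. Helv. \textbf{58} (1983).

\bibitem{hau} R. Haugseng, \textit{Rectification of enriched $\infty$-categories}, Algebr. Geom. Topol. \textbf{15} (2015).

\bibitem{hh} J.-C. Hausmann, D. Husemoller, \textit{Acyclic maps}, Enseign. Math. \textbf{25} (1979).

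\bibitem{hin} V. Hinich, \textit{Yoneda lemma for enriched $\infty$-categories}, Adv. Math. \textbf{367} (2020).

\bibitem{hol} J. Holstein, \textit{Properness and simplicial resolutions for the model category dgCat}, arXiv:1403.4381.

\bibitem{hl} J. Holstein, A. Lazarev, \textit{Enriched Koszul duality for dg categories}, arXiv:2211.08118.

\bibitem{ho} M. Hovey, \textit{Model categories}, Math. Surveys Monogr. \textbf{63}, Amer. Math. Soc., 1999.

\bibitem{kt} D. Kan, W. Thurston, \textit{Every connected space has the homology of a $K(\pi,1)$}, Topology \textbf{15} (1976).

\bibitem{ke} B. Keller, \textit{On the cyclic homology of exact categories}, J. Pure Appl. Algebra \textbf{136} (1999).

\bibitem{ma} J. Mather, \textit{The vanishing of the homology of certain groups of homeomorphisms}, Topology \textbf{10} (1971).

\bibitem{qu} D. Quillen, \textit{Higher algebraic $K$-theory I}, Lecture Notes in Math. \textbf{341}, Springer, 1973.

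\bibitem{ta1} G. Tabuada, \textit{Une structure de cat\'egorie de mod\`eles de Quillen sur la cat\'egorie des dg-cat\'egories}, C. R. Math. Acad. Sci. Paris \textbf{340} (2005).

\bibitem{ta2} G. Tabuada, \textit{Invariants additifs de dg-cat\'egories}, Int. Math. Res. Not. (2005); corrections, ibid. (2007).

\bibitem{ta3} G. Tabuada, \textit{A new Quillen model for the Morita homotopy theory of DG categories}, arXiv:math/0701205.

\bibitem{ta4} G. Tabuada, \textit{On Drinfeld's dg quotient}, J. Algebra \textbf{323} (2010).

\bibitem{tan} H. L. Tanaka, \textit{Unitalities and mapping spaces in $A_\infty$-categories}, arXiv:2407.05532.

\bibitem{th} R. Thomason, \textit{Homotopy colimits in the category of small categories}, Math. Proc. Cambridge Philos. Soc. \textbf{85} (1979).

\bibitem{to} B. To\"en, \textit{The homotopy theory of dg-categories and derived Morita theory}, Invent. Math. \textbf{167} (2007); arXiv:math/0408337.

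\bibitem{tv} B. To\"en, M. Vaqui\'e, \textit{Moduli of objects in dg-categories}, Ann. Sci. \'Ecole Norm. Sup. \textbf{40} (2007).

\bibitem{wa} F. Waldhausen, \textit{Algebraic $K$-theory of spaces}, Lecture Notes in Math. \textbf{1126}, Springer, 1985.

\end{thebibliography}

\end{document}
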